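\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{DefIntro}[ThmIntro]{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cn}{\overline{\mathcal{C}_n}}
\newcommand{\Mn}{\overline{M_n}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\EX}{\mathbb{E}_{\mathcal{X}}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
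\newcommand{\D}{\mathsf{D}}
\newcommand{\Ksp}{K_0^{\mathrm{sp}}}
\newcommand{\ind}{\operatorname{index}_{\mathcal{X}}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\defc}{def}

\begin{document}

\title{The index with respect to an arbitrary subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedele, J{\o}rgensen and Shah proved that the index with respect to a contravariantly finite subcategory of an idempotent complete triangulated category is additive up to an error term. We prove additivity for every subcategory of every $d$-exangulated category, and determine the kernel and cokernel of the error term. For extriangulated categories the answer is a five-term localisation sequence involving $K_1$. It needs no enhancement, and the expected sixth term does not exist in general.

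We also remove contravariant finiteness in completed discrete cluster categories of Dynkin type $\mathbb{A}$. For every triangulation, we compute the group in which the index takes values, and show that each object has the same index as exactly one relatively rigid object.
\end{abstract}

\maketitle

\section{Introduction}

Palu's index is the categorical counterpart of the $g$-vector. It is useful for two reasons: it determines rigid objects \cite{DK}, and its failure to be additive on triangles is measured by a homomorphism, the error term \cite[Prop.~2.2]{Pal}.

Building on \cite{PPPP,JS}, Fedele, J{\o}rgensen and Shah \cite{FJS1} established additivity with error term for any contravariantly finite subcategory of an idempotent complete triangulated category. They also showed that the index determines rigid objects for the contravariantly finite triangulations in a completed discrete cluster category. These are the so-called fan triangulations.

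We remove contravariant finiteness from both results. For additivity we remove the other hypotheses as well, and we place the error term in an exact sequence which identifies its kernel.

\subsection{The definition of the index}
Let $(\cC,\BE,\fs)$ be a $d$-exangulated category \cite{HLN}. This covers triangulated, exact, extriangulated, $(d+2)$-angulated and $d$-exact categories. If an extension $\delta$ is realised by $A_{d+1}\to\cdots\to A_0$, put
\[
\chi(\delta)=\sum_{i=0}^{d+1}(-1)^i[A_i]\in\Ksp(\cC).
\]

\begin{DefIntro}[cf.\ \cite{FJS1,FJS2}]
For a subcategory $\cX\subseteq\cC$, let $\EX(C,A)$ consist of those $\delta\in\BE(C,A)$ with $x^*\delta=0$ for all $x\colon X\to C$ with $X\in\cX$. The \emph{index} $\ind(C)$ is the class of $C$ in
\[
K_0(\cC,\EX)=\Ksp(\cC)\big/\langle\,\chi(\delta)\mid\delta\text{ lies in }\EX\,\rangle .
\]
An object $C$ is \emph{$\EX$-rigid} if $\EX(C,C)=0$.
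\end{DefIntro}

Every rigid object is $\EX$-rigid, and so is every object of $\cX$.

\subsection{The index in completed discrete cluster categories}
Our first result is general. Its hypothesis, Definition~\ref{def:local}, is a weakening of the existence of two-term resolutions by $\cX$ which does not imply contravariant finiteness.

\begin{ThmIntro}[=Theorem~\ref{thm:rigid}]\label{B}
Let $\cC$ be a Hom-finite Krull--Schmidt triangulated category over a field, and let $\cX$ admit local resolutions. Then $\EX$-rigid objects are determined up to isomorphism by their index. The indices of the pairwise non-isomorphic indecomposable summands of such an object are linearly independent.
\end{ThmIntro}

The hypothesis holds for all triangulations in the completed discrete cluster category $\Cn$ of Paquette--Y{\i}ld{\i}r{\i}m \cite{PY}, and there we can say more.

\begin{ThmIntro}[=Theorems~\ref{thm:bijection} and \ref{thm:K0}]\label{C}
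Let $\cX\subseteq\Cn$ be given by an arbitrary triangulation.
\begin{enumerate}
\item Each object of $\Cn$ has the same index as an $\EX$-rigid object, which is unique up to isomorphism.
\item We have $K_0(\Cn,\EX)\cong\Ksp(\cX)\oplus\BZ^{\ell}$, where $\ell\leq n$ is the number of ends of $\cX$, and $\ell=0$ if and only if $\cX$ is a fan triangulation.
\end{enumerate}
\end{ThmIntro}

Ends are the limits of infinite leapfrogs; see Definition~\ref{def:end}. These theorems extend \cite[Thms.~B, C and E]{FJS1}. Part (1) is stronger even for fan triangulations, since it gives a maximal class of objects on which the index is injective. We do not address sign-coherence \cite[Thm.~D]{FJS1}.

\subsection{Additivity and the kernel of the error term}
The \emph{defect} $\D(\delta)$ of $\delta\in\BE(C,A)$ is the subfunctor of $\BE(-,A)$ generated by $\delta$. Defects form an abelian category. Let $\cA_\cX$ be its Serre quotient by the defects which vanish on $\cX$, and write $\D_\cX(\delta)$ for the image of $\D(\delta)$. The next two theorems are our main results.

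\begin{ThmIntro}[=Theorem~\ref{thm:additivity}]\label{D}
For any subcategory $\cX$ of any $d$-exangulated category, there is a unique homomorphism $\theta_\cX\colon K_0(\cA_\cX)\to K_0(\cC,\EX)$ such that
\[
\theta_\cX[\D_\cX(\delta)]=\sum_{i=0}^{d+1}(-1)^i\ind(A_i)
\]
whenever $A_{d+1}\to\cdots\to A_0$ realises $\delta$. Its cokernel is $K_0(\cC,\BE)$. Its kernel consists of the differences $[\D_\cX(\delta)]-[\D_\cX(\delta')]$ where $\delta$ and $\delta'$ have realisations with the same objects.
\end{ThmIntro}

If $\cC$ is triangulated and $\cX$ is contravariantly finite, then $\cA_\cX\simeq\rmod\cX$, and the formula is \cite[Thm.~F]{FJS1}. In general $\cA_\cX$ cannot be replaced by a full subcategory of $\Mod\cX$: the error term need not be determined by the $\cX$-module $\D(\delta)|_\cX$ (Example~\ref{ex:P1}).

For $d=1$ the kernel has a $K$-theoretic meaning. We define $K_1$ by determinant functors, so that it is Quillen's group for exact categories \cite{Del} and Breuning's group for triangulated categories \cite{Bre}.

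\begin{ThmIntro}[=Theorem~\ref{thm:five}]\label{E}
For any subcategory $\cX$ of any extriangulated category, there is an exact sequence
\[
K_1(\cC,\EX)\to K_1(\cC,\BE)\xto{\partial}K_0(\cA_\cX)\xto{\theta_\cX}K_0(\cC,\EX)\to K_0(\cC,\BE)\to0 .
\]
\end{ThmIntro}

The sequence cannot in general be continued to the left by $K_1(\cA_\cX)$; see Example~\ref{ex:Z4}.

Besides \cite{FJS1}, which uses methods from \cite{CGMZ}, additivity was known for various kinds of cluster tilting subcategories \cite{Jor,WWZ}. It was also known for contravariantly finite generating subcategories of idempotent complete $d$-exact categories with $d$-kernels \cite{FJS2}. Under those hypotheses the error term even extends to $K_0(\rmod\cX)$, which we do not claim in general. For $\cX=\cC$, defects are used to study relations in Grothendieck groups in \cite{AR2,En1,ZZ}. The reduction step in \cite[Sec.~3]{ZZ} is a case of the exact triples used below. For $\cX=\cC$ exact or the homotopy category of a stable $\infty$-category, localisation sequences in higher $K$-theory come from the theorem of the heart \cite{Bar}; see \cite[Prop.~1.8]{Efi} and \cite[Thm.~5.1]{RSW}. Those arguments use an enhancement, whereas Theorem~\ref{E} uses only the axioms.

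\subsection{Conventions}
Additive categories other than module categories $\Mod\cC$ are skeletally small. A subcategory $\cX$ is full and closed under isomorphisms, finite sums and summands. This is no restriction, since $\EX$ depends only on the additive closure. Modules are contravariant additive functors to abelian groups, and $\rmod$ denotes the finitely presented ones.

\section{Exangulated categories}

\subsection{Fundamentals}
Let $(\cC,\BE,\fs)$ be $d$-exangulated. For $d=1$ this means extriangulated in the sense of \cite{NP}, by \cite[Prop.~4.3]{HLN}. Each $\delta\in\BE(A_0,A_{d+1})$ is realised by a complex
\begin{equation}\label{eq:exangle}
A_{d+1}\xto{x}A_d\to\cdots\to A_1\xto{y}A_0 ,
\end{equation}
with \emph{inflation} $x$ and \emph{deflation} $y$. We use the following facts from \cite[Secs.~2 and 3.1]{HLN}.
\begin{itemize}
\item[(E1)] The realisation is unique up to homotopy equivalence, and is compatible with isomorphisms and direct sums. A complex $U\xto{1}U$ in two adjacent degrees realises a zero extension.
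\item[(E2)] The following sequences, whose maps to $\BE$ are induced by $\delta$, are exact:
\begin{gather*}
\cC(-,A_1)\to\cC(-,A_0)\to\BE(-,A_{d+1})\xto{x_*}\BE(-,A_d),\\
\cC(A_{d+1},-)\to\BE(A_0,-)\xto{y^*}\BE(A_1,-).
\end{gather*}
\item[(E3)] Let $c$ be a morphism to $A_0$, and let $A'_\bullet$ realise $c^*\delta$, with inflation $a$. There is a chain map $A'_\bullet\to A_\bullet$ with end components $1$ and $c$ whose mapping cone
\[
A'_d\to A'_{d-1}\oplus A_d\to\cdots\to A'_0\oplus A_1\to A_0
\]
realises $a_*\delta$. Dually, let $a$ be a morphism from $A_{d+1}$, and let $c$ be the deflation in a realisation of $a_*\delta$. Then a mapping cocone realises $c^*\delta$.
\end{itemize}
By (E1), the element $\chi(\delta)$ is well defined and vanishes on zero extensions. The subfunctor $\EX$ is again a $d$-exangulated structure on $\cC$ \cite[Props.~3.16 and 3.19]{HLN}.

\begin{defn}
A triple of extensions $(c^*\delta,\delta,a_*\delta)$ is \emph{exact of the first kind} if $a$ is the inflation in a realisation of $c^*\delta$. It is \emph{exact of the second kind} if $c$ is the deflation in a realisation of $a_*\delta$. It is \emph{exact} if either holds.
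\end{defn}

Counting the terms of the cone or cocone in (E3) gives
\begin{equation}\label{eq:chi}
\chi(\delta)=\chi(c^*\delta)+\chi(a_*\delta)\qquad\text{for every exact triple.}
\end{equation}

\subsection{Triangulated categories}
If $\cC$ is triangulated, then $d=1$ and $\BE(C,A)=\cC(C,\Sigma A)$. A morphism $u$ is a \emph{ghost} if $\cC(X,u)=0$ for all $X\in\cX$. Ghosts form an ideal $\cI$, and $\EX(C,A)=\cI(C,\Sigma A)$. A triangle $A\to B\to C\to\Sigma A$ is an \emph{$\fs_\cX$-triangle} if its third morphism is a ghost. Equivalently, every morphism from an object of $\cX$ to $C$ lifts to $B$.

\section{The index determines relatively rigid objects}

\begin{defn}\label{def:local}
A subcategory $\cX$ of a triangulated category \emph{admits local resolutions} if every ghost $C\to D$ factors as $C\xto{\gamma}\Sigma X\to D$ with $X\in\cX$ and $\gamma$ a ghost.
\end{defn}

This holds if every $C$ has an $\fs_\cX$-triangle $X_1\to X_0\to C\to\Sigma X_1$ with $X_i\in\cX$. In particular, it holds for cluster tilting subcategories.

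\begin{setup}
In this section, $\cC$ is a Hom-finite Krull--Schmidt triangulated category over a field, and $\cX$ admits local resolutions.
\end{setup}

\subsection{Linear forms on the Grothendieck group}

\begin{lem}\label{lem:deep}
For $C,U\in\cC$ there is an $\fs_\cX$-triangle $X\to P\to C\to\Sigma X$ with $X\in\cX$ and $\cI(P,U)=0$.
\end{lem}

\begin{proof}
Apply Definition~\ref{def:local} to a basis of $\cI(C,U)$. This gives a ghost $\gamma\colon C\to\Sigma X$ through which all ghosts $C\to U$ factor. Complete it to a triangle $X\to P\xto{\pi}C\xto{\gamma}\Sigma X$. A ghost $u\colon P\to U$ vanishes on $X$, so $u=u'\pi$. Morphisms from $\cX$ to $C$ lift along $\pi$, so $u'$ is a ghost. Hence $u'$ factors through $\gamma$, and $u=0$.
\end{proof}

For a triangle $\tau\colon Y'\xto{f}Y\xto{g}Z\xto{h}\Sigma Y'$ and an object $C$, put
\begin{align*}
p_\tau(C)&=\dim\Ker\big((\cC/\cI)(C,Z)\to(\cC/\cI)(C,\Sigma Y')\big),\\
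q_\tau(C)&=\dim\Coker\big(\EX(C,Y')\to\EX(C,Y)\big),
\end{align*}
and $\lambda_\tau=p_\tau-q_\tau$. This is modelled on the pairing of $g$-vectors with modules in \cite{AR1}. The next proof is a horseshoe argument in the spirit of \cite{OS}.

\begin{prop}\label{prop:forms}
The function $\lambda_\tau$ induces a homomorphism $K_0(\cC,\EX)\to\BZ$.
\end{prop}

\begin{proof}
Put $U=Z\oplus\Sigma Y'\oplus\Sigma Y$ and $W=\Img\cC(-,g)$. We first claim that
\begin{equation}\label{eq:lambda}
\lambda_\tau(C)=\dim W(P)-\dim W(K)
\end{equation}
for any $\fs_\cX$-triangle $K\to P\to C\to\Sigma K$ with $\cI(P,U)=0$. For $V\in\add U$, a morphism $C\to V$ is a ghost if and only if it vanishes on $P$. This gives isomorphisms, natural in $V$,
\begin{align*}
(\cC/\cI)(C,V)&\cong\Ker\big(\cC(P,V)\to\cC(K,V)\big),\\
\cI(C,V)&\cong\Coker\big(\cC(P,\Sigma^{-1}V)\to\cC(K,\Sigma^{-1}V)\big).
\end{align*}
Now $W=\Ker\cC(-,h)\cong\Coker\cC(-,f)$. So the kernel and cokernel of $W(P)\to W(K)$ have dimensions $p_\tau(C)$ and $q_\tau(C)$, which proves \eqref{eq:lambda}.

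Let $A\to B\xto{b}C\xto{\gamma}\Sigma A$ be an $\fs_\cX$-triangle. Lemma~\ref{lem:deep} gives $\fs_\cX$-triangles
\[
X\to P\to C\xto{\gamma'}\Sigma X\qquad\text{and}\qquad X'\to P'\to A\to\Sigma X'
\]
with $X,X'\in\cX$ and $\cI(P,U\oplus\Sigma A)=0=\cI(P',U)$. Then $\gamma$ vanishes on $P$, so $\gamma=(\Sigma a)\gamma'$ for some $a\colon X\to A$. By (E3) there is an $\fs_\cX$-triangle $X\to P\oplus A\to B\xto{\gamma'b}\Sigma X$.

The octahedral axiom for $P\oplus P'\to P\oplus A\to B$ gives triangles
\[
K\to P\oplus P'\to B\to\Sigma K\qquad\text{and}\qquad X'\to K\to X\to\Sigma X'.
\]
The first is an $\fs_\cX$-triangle, since morphisms from $\cX$ lift along both factors of $P\oplus P'\to B$. The second splits, since $X\to\Sigma X'$ factors through the ghost $A\to\Sigma X'$. Thus $K\cong X\oplus X'$, and \eqref{eq:lambda} gives $\lambda_\tau(B)=\lambda_\tau(A)+\lambda_\tau(C)$.
\end{proof}

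\begin{lem}\label{lem:evaluate}
Let $R$ be $\EX$-rigid, and let $\tau$ be a triangle as above with $Y'\in\add R$. For $C\in\add R$ the following hold.
\begin{enumerate}
\item If $z\colon C\to Z$ is such that $hz$ is a ghost, then $z$ factors through $g$.
\item The number $p_\tau(C)$ is the dimension of the image of $g\circ\cC(C,Y)$ in $(\cC/\cI)(C,Z)$, and $q_\tau(C)=\dim\EX(C,Y)$.
\item If $f$ is a right $\add R$-approximation, then $\lambda_\tau(C)=-\dim\EX(C,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\cI(C,\Sigma Y')=\EX(C,Y')=0$, which gives (1) and (2). In (3), also $g\circ\cC(C,Y)=0$.
\end{proof}

\subsection{Injectivity and linear independence}
The classical case of the next theorem was proved in \cite{DK} using open orbits. Our argument is closer to the description of torsion classes by $g$-vectors, as in \cite{BST}.

\begin{thm}[=Theorem~\ref{B}]\label{thm:rigid}
\leavevmode
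\begin{enumerate}
\item If $R_1,\dots,R_m$ are pairwise non-isomorphic indecomposable summands of an $\EX$-rigid object, then their indices are linearly independent.
\item If $M$ and $N$ are $\EX$-rigid and $\ind(M)=\ind(N)$, then $M\cong N$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $R=\bigoplus_iR_i$ and fix $j$. It suffices to find a homomorphism $K_0(\cC,\EX)\to\BZ$ which is non-zero on $R_i$ exactly when $i=j$. Choose $f\colon R'\to R_j$ with $R'\in\add R$ and $\Img\cC(R,f)=\rad(R,R_j)$. Complete it to a triangle $\tau\colon R'\to R_j\xto{g}Z\to\Sigma R'$. Then
\[
g\circ\cC(R_i,R_j)\cong\cC(R_i,R_j)/\rad(R_i,R_j)
\]
is non-zero exactly when $i=j$.

If $g$ is not a ghost, then $\lambda_\tau$ has the required property by Lemma~\ref{lem:evaluate}(2). If $g$ is a ghost, then Lemma~\ref{lem:evaluate}(1) gives
\[
\EX(R_i,\Sigma^{-1}Z)=\cI(R_i,Z)=g\circ\cC(R_i,R_j).
\]
In this case we use $\lambda_{\tau'}$, where $\tau'$ completes a right $\add R$-approximation of $\Sigma^{-1}Z$, and apply Lemma~\ref{lem:evaluate}(3).

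(2) Let $\tau$ complete a right $\add M$-approximation of $N$. Then $\lambda_\tau(M)=-\dim\EX(M,N)$ by Lemma~\ref{lem:evaluate}(3). On the other hand, $q_\tau(N)=0$ since $N$ is $\EX$-rigid, so $\lambda_\tau(N)\geq0$. The two values agree by Proposition~\ref{prop:forms}, whence $\EX(M,N)=0$. By symmetry, $M\oplus N$ is $\EX$-rigid. Now (1) shows that each indecomposable has the same multiplicity in $M$ as in $N$.
\end{proof}

\section{The index with respect to an arbitrary triangulation}

\subsection{The completed discrete cluster category}
Let $\Mn$ be a closed subset of the circle with exactly $n\geq1$ accumulation points, all two-sided. Intervals in $\Mn$ are taken anticlockwise. An isolated point $c$ has a successor $c^+$ and a predecessor $c^-$, its \emph{neighbours}. An accumulation point has no neighbours, and we put $c^\pm=c$. An \emph{arc} is a pair of distinct points which are not neighbours. Two arcs \emph{cross} if their four endpoints are distinct and alternate around the circle.

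The category $\Cn$ of \cite{PY} is a Hom-finite Krull--Schmidt triangulated category over an algebraically closed field. We use the following properties from \cite[Sec.~3]{PY} and \cite[Prop.~4.10]{Fra}, in the form collected in \cite[Sec.~3.2]{FJS1}.
\begin{itemize}
\item[(P1)] The indecomposables are the arcs, and $\Sigma\{c_0,c_1\}=\{c_0^-,c_1^-\}$. A pair which is not an arc stands for $0$.
\item[(P2)] For arcs $C=\{c_0,c_1\}$ and $D$, the space $\Cn(C,D)$ is non-zero if and only if $D=\{d_0,d_1\}$ with $d_0\in[c_0,c_1^-)$ and $d_1\in[c_1,c_0^-)$. It is then one-dimensional. A non-zero morphism $C\to D$ factors through exactly those arcs which join $[c_0,d_0]$ to $[c_1,d_1]$.
\item[(P3)] If $c_0,a_0,c_1,a_1$ are distinct and in anticlockwise order, there is a non-split triangle
\[
\{a_0,a_1\}\to\{c_0,a_0\}\oplus\{c_1,a_1\}\to\{c_0,c_1\}\to\Sigma\{a_0,a_1\}.
\]
If $p,c,a$ are distinct and in anticlockwise order, with $p$ an accumulation point, there is a non-split triangle $\{p,a\}\to\{c,a\}\to\{p,c\}\to\Sigma\{p,a\}$.
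\end{itemize}

\begin{setup}
In this section, $\cX$ is a \emph{triangulation}, that is, a maximal set of pairwise non-crossing arcs. We identify it with its additive closure in $\Cn$.
\end{setup}

\subsection{Local resolutions and rigid objects}
By (P2), there is a non-zero morphism $\gamma\colon C\to\Sigma A$ between arcs exactly when we can write
\begin{equation}\label{eq:labels}
C=\{c_0,c_1\},\quad A=\{a_0,a_1\}\quad\text{with}\quad a_0\in[c_0^+,c_1),\quad a_1\in[c_1^+,c_0).
\end{equation}

\begin{lem}\label{lem:ghost}
Such a $\gamma$ is a ghost if and only if no arc of $\cX$ joins $(a_1,c_0]$ to $(a_0,c_1]$.
\end{lem}

\begin{proof}
As $\Cn(C,\Sigma A)$ is one-dimensional, $\gamma$ fails to be a ghost exactly when a non-zero morphism from an arc $X\in\cX$ to $\Sigma A$ factors through $C$. By (P2), this means that $X=\{x_0,x_1\}$ with
\[
x_0\leq c_0\leq a_0^-\leq a_0<x_1\leq c_1\leq a_1^-\leq a_1<x_0
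\]
in cyclic order. Given \eqref{eq:labels}, this says that $x_0\in(a_1,c_0]$ and $x_1\in(a_0,c_1]$.
\end{proof}

\begin{prop}\label{prop:local}
The triangulation $\cX$ admits local resolutions.
\end{prop}

\begin{proof}
The components of a ghost are ghosts, so it suffices to factor a non-zero ghost $\gamma\colon C\to\Sigma A$ between arcs, labelled as in \eqref{eq:labels}. Order $[c_0,a_1]$ anticlockwise and put $T=(a_1,c_0]$. Let $N$ be the set of points of $(c_0,a_1]$ which are joined to $T$ by an arc of $\cX$. By Lemma~\ref{lem:ghost}, no point $z\in N$ satisfies $a_0<z\leq c_1$. Since $\Mn$ is closed, we may define
\[
y_0=\sup\big(\{c_0^+\}\cup\{z\in N\mid z\leq a_0\}\big),\qquad
y_1=\inf\big(\{a_1\}\cup\{z\in N\mid z>c_1\}\big).
\]
Then $y_i\in[c_i^+,a_i]$. The set $J=(y_0,y_1)\cup(y_0,c_1]$ is disjoint from $N$.

We claim that no arc of $\cX$ joins a point $u\in J$ to a point $v\in(y_1,y_0)\cup T$. Suppose that one does. If $v\in T$, then $u\in N$, which is impossible. If $c_0<v<y_0$, there is $z\in N$ with $v<z\leq y_0<u$. If $y_1<v\leq a_1$, there is $z\in N$ with $z>c_1$ and $y_1\leq z<v$, so $u<z<v$. In the last two cases, an arc of $\cX$ from $z$ to $T$ crosses $\{u,v\}$. This contradiction proves the claim.

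The pair $Y=\{y_0,y_1\}$ is an arc. Indeed, either some $y_i=c_i$ is an accumulation point, or $c_1\in(y_0,y_1)$ and $c_0\in(y_1,y_0)$. By the claim, $Y$ crosses no arc of $\cX$, so $Y\in\cX$ by maximality. As $y_i^-\in[c_i,a_i^-]$, the morphism $\gamma$ factors through $\Sigma Y$ by (P2). The claim also says that no arc of $\cX$ joins $(y_1,c_0]$ to $(y_0,c_1]$. So the factor $C\to\Sigma Y$ is a ghost by Lemma~\ref{lem:ghost}.
\end{proof}

\begin{thm}[=Theorem~\ref{C}(1)]\label{thm:bijection}
For each $C\in\Cn$ there is an $\EX$-rigid object $R$ with $\ind(R)=\ind(C)$, and $R$ is unique up to isomorphism.
\end{thm}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:local} and Theorem~\ref{thm:rigid}.

For existence, we first note that every arc $A$ is $\EX$-rigid. A non-zero morphism $A\to\Sigma A$ forces $a_i=c_i$ in \eqref{eq:labels}. Either $A\in\cX$ or an arc of $\cX$ crosses $A$. In both cases an arc of $\cX$ joins $(c_1,c_0]$ to $(c_0,c_1]$, so the morphism is not a ghost.

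Hence, if $C$ is not $\EX$-rigid, then $C\cong A\oplus A'\oplus L$ and there is a non-split $\fs_\cX$-triangle $A\to E\to A'\to\Sigma A$. The object $C'=E\oplus L$ has the same index as $C$. The long exact sequences give
\[
\dim\Cn(C',C')\leq\dim\Cn(C,C')<\dim\Cn(C,C),
\]
where the second inequality is strict because $1_{A'}$ does not lift to $E$. We conclude by induction on $\dim\Cn(C,C)$.
\end{proof}

\subsection{The Grothendieck group}

\begin{defn}\label{def:end}
An \emph{end} of $\cX$ is an ordered pair $e=(p,q)$ of accumulation points, possibly equal, with the following property. There are arcs $X_i=\{u_i,v_i\}\in\cX$ for $i\geq1$ such that $u_i$ converges clockwise to $p$ and $v_i$ converges anticlockwise to $q$, both strictly monotonically.
\end{defn}

Two ends with the same first entry are equal, since otherwise their arcs would cross. Thus there are at most $n$ ends. Let $I_e$ be the interval $(p,q)$ if $p\neq q$, and $\Mn\setminus\{p\}$ if $p=q$. Let $t_e(C)$ be the number of indecomposable summands of $C$, counted with multiplicity, which have exactly one endpoint in $I_e$.

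Choose $w\neq p$ such that $(p,w]$ contains no accumulation point, and put $C_e=\{p,w\}$. For every such choice, $t_e(C_e)=1$ and $t_{e'}(C_e)=0$ for all ends $e'\neq e$.

\begin{lem}\label{lem:t}
The function $t_e$ vanishes on $\cX$ and induces a homomorphism $K_0(\Cn,\EX)\to\BZ$. Moreover, $t_e(C)=\dim\Cn(X_i,C)$ for $i\gg0$.
\end{lem}

\begin{proof}
The last statement follows from (P2). An arc with exactly one endpoint in $I_e$ crosses $X_i$ for $i\gg0$, so it is not in $\cX$. For an $\fs_\cX$-triangle $A\to B\to C\xto{\gamma}\Sigma A$, the sequence
\[
\Cn(X_i,\Sigma^{-1}C)\to\Cn(X_i,A)\to\Cn(X_i,B)\to\Cn(X_i,C)\to0
\]
is exact. By Proposition~\ref{prop:local}, $\Sigma^{-1}\gamma$ factors through some $X\in\cX$. Since $t_e(X)=0$, the first map vanishes for $i\gg0$.
\end{proof}

\begin{lem}\label{lem:noends}
Let $C$ be an arc with $t_e(C)=0$ for all ends $e$. Then $C$ has a right $\cX$-approximation, and $\ind(C)$ is an integer combination of indices of arcs in $\cX$.
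\end{lem}

\begin{proof}
By (P2), the arcs $X\in\cX$ with $\Cn(X,C)\neq0$ form a subset $\Omega$ of $(c_1^+,c_0]\times(c_0^+,c_1]$. Give it the product order. If $X\leq X'$ in $\Omega$, then every morphism $X\to C$ factors through $X'$. The supremum of a chain in $\Omega$ is an arc. It crosses no arc of $\cX$ because crossing is an open condition, so it lies in $\Omega$. Hence each element of $\Omega$ is below a maximal one.

Suppose there are infinitely many maximal elements. They form an antichain, so they include a sequence whose two coordinates are strictly monotone in opposite directions. This sequence defines an end $e$, and $t_e(C)=1$ by Lemma~\ref{lem:t}, a contradiction. So there are finitely many, and their sum gives a right $\cX$-approximation of $C$.

Complete a minimal right $\cX$-approximation to a triangle $A\to X'\to C\xto{\gamma}\Sigma A$. Then $\gamma$ is a left minimal ghost through which all ghosts from $C$ factor. By Proposition~\ref{prop:local}, we get $\gamma=s\gamma$ for an endomorphism $s$ of $\Sigma A$ which factors through $\Sigma\cX$. By minimality $s$ is invertible, so $A\in\cX$. Finally, $\ind(C)=\ind(X')-\ind(A)$.
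\end{proof}

\begin{thm}[=Theorem~\ref{C}(2)]\label{thm:K0}
The indices of the arcs in $\cX$, together with the indices of the arcs $C_e$, form a basis of $K_0(\Cn,\EX)$. There are no ends if and only if $\cX$ is a fan triangulation.
\end{thm}

\begin{proof}
Applying $t_e$ to a linear relation shows that the coefficient of $C_e$ is zero. The other coefficients vanish by Theorem~\ref{thm:rigid}(1), since objects of $\cX$ are $\EX$-rigid.

Let $G$ be the subgroup generated by the proposed basis. We show that $\ind(C)\in G$ for each arc $C$, by induction on $t(C)=\sum_et_e(C)$. Lemma~\ref{lem:noends} is the case $t(C)=0$. Suppose that $t_e(C)=1$ for $e=(p,q)$, say $c_0\in I_e$ and $c_1\notin I_e$. For $i\gg0$ we have $u_i<c_0<v_i$ in $I_e$, and (P3) gives a triangle
\[
X_i\to\{c_0,v_i\}\oplus\{c_1,u_i\}\to C\to\Sigma X_i .
\]
It is an $\fs_\cX$-triangle by Lemma~\ref{lem:ghost}, since an arc joining $(u_i,c_0]$ to $(v_i,c_1]$ crosses $X_i$. If $c_1\neq p$, there is also a triangle
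\[
\{p,c_1\}\to\{c_1,u_i\}\to\{p,u_i\}\to\Sigma\{p,c_1\}.
\]
This too is an $\fs_\cX$-triangle, since an arc joining $(c_1,p]$ to $(p,u_i]$ has exactly one endpoint in $I_e$. In either case, with $\{p,p\}=0$,
\begin{equation}\label{eq:cut}
\ind(C)=\ind\{p,u_i\}+\ind\{c_0,v_i\}+\ind\{p,c_1\}-\ind(X_i).
\end{equation}
For $i\gg0$ we have $t(\{p,u_i\})=1$. By Lemma~\ref{lem:t}, the objects $\{c_0,v_i\}$ and $\{p,c_1\}$ have smaller $t$ than $C$, so their indices lie in $G$. The same equation for $C=C_e$, together with Lemma~\ref{lem:noends}, shows that $\ind\{p,u_i\}\in G$ for $i\gg0$. Hence $\ind(C)\in G$.

If there are no ends, then $\cX$ is contravariantly finite by Lemma~\ref{lem:noends}, so it is a fan triangulation by \cite[Lem.~4.2]{FJS1}. Conversely, for a fan triangulation the indices of arcs in $\cX$ generate $K_0(\Cn,\EX)$ by \cite[Thm.~B]{FJS1}, so there are no ends.
\end{proof}

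\section{The category of defects}

\begin{setup}
From now on, $(\cC,\BE,\fs)$ is any $d$-exangulated category and $\cX$ is any subcategory.
\end{setup}

For $\delta\in\BE(C,A)$, recall that $\D(\delta)\subseteq\BE(-,A)$ consists of the extensions $u^*\delta$. By (E2) it is isomorphic to $\Coker\cC(-,y)$, with $y$ as in \eqref{eq:exangle}. It is zero only if $\delta=0$. Let $\defc\BE\subseteq\Mod\cC$ consist of the modules isomorphic to defects. This category is known to be abelian \cite{Oga,En2,HMZZ}. We need the following more precise form of that fact.

\begin{lem}\label{lem:defects}
\leavevmode
\begin{enumerate}
\item Each exact triple gives an exact sequence
\[
0\to\D(c^*\delta)\to\D(\delta)\xto{a_*}\D(a_*\delta)\to0.
\]
\item For each morphism $\varphi\colon\D(\delta)\to\D(\varepsilon)$ there are exact triples $(\kappa,\delta,\eta)$ and $(\eta,\varepsilon,\zeta)$ with $\D(\kappa)=\Ker\varphi$, $\D(\eta)=\Img\varphi$ and $\D(\zeta)\cong\Coker\varphi$.
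\end{enumerate}
In particular, $\defc\BE$ is an exact abelian subcategory of $\Mod\cC$.
\end{lem}

\begin{proof}
(1) Only the kernel of $a_*$ needs attention. For the first kind it is $\D(c^*\delta)$ by (E2). For the second kind, $a_*u^*\delta=u^*a_*\delta$ vanishes exactly when $u$ factors through $c$.

(2) Put $\eta=\varphi(\delta)$. It lies in $\D(\varepsilon)$, so $\eta=c^*\varepsilon$ for some $c$. If $y$ is the deflation of a realisation of $\delta$, then $y^*\eta=\varphi(y^*\delta)=0$. So $\eta=a_*\delta$ for some $a$, by (E2). The maps $\varphi$ and $a_*$ agree on the generator $\delta$, hence on $\D(\delta)$. Now complete $(\delta,a_*\delta)$ to an exact triple of the second kind, complete $(c^*\varepsilon,\varepsilon)$ to one of the first kind, and apply (1).

The last statement follows, since also $\D(\delta\oplus\varepsilon)\cong\D(\delta)\oplus\D(\varepsilon)$.
\end{proof}

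The defects which vanish on $\cX$ form a Serre subcategory $\cS_\cX$, and $\D(\delta)\in\cS_\cX$ if and only if $\delta$ lies in $\EX$. We put $\cA_\cX=(\defc\BE)/\cS_\cX$. Its Grothendieck group has the following universal property.

\begin{prop}\label{prop:universal}
Let $\omega$ be a function from extensions to an abelian group $G$. Suppose that $\omega$ vanishes on $\EX$, and that $\omega(\delta)=\omega(\delta')+\omega(\delta'')$ for each exact triple $(\delta',\delta,\delta'')$. Then there is a unique homomorphism $K_0(\cA_\cX)\to G$ sending each $[\D_\cX(\delta)]$ to $\omega(\delta)$.
\end{prop}

\begin{proof}
For $\varphi$ as in Lemma~\ref{lem:defects}(2), we have
\[
\omega(\varepsilon)-\omega(\delta)=\omega(\zeta)-\omega(\kappa).
\]
If $\varphi$ is an isomorphism, then $\kappa$ and $\zeta$ are zero extensions. So $\omega(\delta)$ depends only on the isomorphism class of $\D(\delta)$. Taking $\varphi$ to be a monomorphism now shows that $\omega$ is additive on short exact sequences in $\defc\BE$. The induced homomorphism on $K_0(\defc\BE)$ vanishes on $\cS_\cX$. It descends to $K_0(\cA_\cX)$ because
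\[
K_0(\cS_\cX)\to K_0(\defc\BE)\to K_0(\cA_\cX)\to0
\]
is exact \cite[Cor.~VIII.5.5]{Bas}.
\end{proof}

\begin{prop}\label{prop:modX}
Restriction to $\cX$ induces a faithful exact functor $\cA_\cX\to\Mod\cX$. If $\cX$ is contravariantly finite, this functor is full. If, in addition, $\cC$ is triangulated, it gives an equivalence $\cA_\cX\simeq\rmod\cX$.
\end{prop}

\begin{proof}
The functor is exact and kills no non-zero object, so it is faithful.

Suppose that $\cX$ is contravariantly finite. Let $\delta\in\BE(C,A)$ and let $\varphi\colon\D(\delta)|_\cX\to\D(\varepsilon)|_\cX$ be a morphism. For a right $\cX$-approximation $x\colon X\to C$, the inclusion $\D(x^*\delta)\subseteq\D(\delta)$ is an equality on $\cX$. Let $y\colon B\to X$ be the deflation of a realisation of $x^*\delta$, and put $\eta=\varphi(x^*\delta)$. For $u\colon X'\to B$ with $X'\in\cX$, we have
\[
u^*y^*\eta=\varphi\big((yu)^*x^*\delta\big)=0.
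\]
So $\D(y^*\eta)\in\cS_\cX$. Since $\D(x^*\delta)\cong\Coker\cC(-,y)$, the element $\eta$ defines a morphism $\D(x^*\delta)\to\D(\varepsilon)/\D(y^*\eta)$. It represents a morphism $\D_\cX(\delta)\to\D_\cX(\varepsilon)$ which restricts to $\varphi$.

If $\cC$ is triangulated, then $\defc\BE=\rmod\cC$. The essential image contains the representable $\cX$-modules and is closed under cokernels, so it contains $\rmod\cX$. Conversely, two successive approximations give a finite presentation of each $\cC(-,C)|_\cX$. Hence the image lies in $\rmod\cX$.
\end{proof}

\section{The additivity formula and the localisation sequence}

\subsection{The error term}

\begin{thm}[=Theorem~\ref{D}]\label{thm:additivity}
There is a unique homomorphism $\theta_\cX\colon K_0(\cA_\cX)\to K_0(\cC,\EX)$ with $\theta_\cX[\D_\cX(\delta)]=\sum_i(-1)^i\ind(A_i)$ whenever \eqref{eq:exangle} realises $\delta$. Its cokernel is $K_0(\cC,\BE)$. Its kernel consists of the elements $[\D_\cX(\delta)]-[\D_\cX(\delta')]$ for which $\delta,\delta'$ have realisations $A_\bullet,A'_\bullet$ with $A_i=A'_i$ for all $i$.
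\end{thm}

\begin{proof}
Let $\omega(\delta)$ be the image of $\chi(\delta)$ in $K_0(\cC,\EX)$. By \eqref{eq:chi}, Proposition~\ref{prop:universal} applies and gives $\theta_\cX$. Its image is generated by the classes of all the $\chi(\delta)$, so its cokernel is $K_0(\cC,\BE)$.

The stated differences lie in the kernel. Conversely, write $z\in\Ker\theta_\cX$ as $[\D_\cX(\delta)]-[\D_\cX(\delta')]$. Then $\chi(\delta\oplus\eta)=\chi(\delta'\oplus\eta')$ for some $\eta,\eta'$ in $\EX$. Adding $\eta$ and $\eta'$ does not change $z$, so we may assume that $\chi(\delta)=\chi(\delta')$ in $\Ksp(\cC)$.

Choose realisations $A_\bullet$ and $A'_\bullet$. Successively for $i=0,\dots,d$, add $A'_i\xto{1}A'_i$ to the first and $A_i\xto{1}A_i$ to the second, in degrees $i+1$ and $i$. By (E1) this changes neither $z$ nor $\chi$. Afterwards $A_i\cong A'_i$ for $i\leq d$, and therefore $A_{d+1}\oplus U\cong A'_{d+1}\oplus U$ for some $U$. Add $U\xto{1}U$ to both complexes in degrees $d+1$ and $d$, and transport $A'_\bullet$ along the isomorphisms.
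\end{proof}

By Proposition~\ref{prop:modX}, if $\cX$ is contravariantly finite, then the error term depends only on the $\cX$-module $\D(\delta)|_\cX$. Without that hypothesis this is false.

\begin{example}\label{ex:P1}
Let $\cC=D^b(\operatorname{coh}\mathbb{P}^1)$ over a field, and let $\cX$ consist of the objects $\Sigma^{-1}T$ with $T$ a torsion sheaf. For a line bundle $L$, consider the triangle $\Sigma^{-1}L\to0\to L\xto{1}L$. Its defect restricts to the $\cX$-module
\[
\Sigma^{-1}T\mapsto\Ext^1(T,L)\cong\Hom(T,\mathcal{K}/L),
\]
where $\mathcal{K}$ is the sheaf of rational functions. The sheaf $\mathcal{K}/L$ is the sum of the injective envelopes of the simple sheaves. So, up to isomorphism, this module is independent of $L$.

The error term $\ind(\Sigma^{-1}L)+\ind(L)$ does depend on $L$. To see this, let $\gamma\colon C\to\Sigma A$ be a ghost. Since $\Ext^1(T,H^0C)$ is naturally a subgroup of $\cC(\Sigma^{-1}T,C)$, we have $\Ext^1(T,H^0\gamma)=0$ for all $T$. By Serre duality, $H^0\gamma$ is killed by every morphism to a torsion sheaf, so $H^0\gamma=0$. Therefore $C\mapsto\sum_{i\leq0}(-1)^i[H^iC]$ defines a homomorphism $K_0(\cC,\EX)\to K_0(\operatorname{coh}\mathbb{P}^1)$. It sends the error term to $[L]$, and $[\mathcal{O}]\neq[\mathcal{O}(1)]$.
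\end{example}

\subsection{Octahedra and $K_1$}
From now on $d=1$. An \emph{octahedron} is a commutative diagram as in axiom (ET4) of \cite{NP}. It consists of $\fs$-triangles
\begin{align*}
\Delta_1&\colon A\xto{f}B\xto{f'}D,&\Delta_2&\colon B\xto{g}C\to F,\\
\Delta_3&\colon A\xto{gf}C\to E,&\Delta_4&\colon D\xto{h}E\xto{e}F,
\end{align*}
whose extensions satisfy $\delta_1=h^*\delta_3$, $\delta_4=f'_*\delta_2$ and $f_*\delta_3=e^*\delta_2$. The diagrams in the dual axiom are of the same form, with $\Delta_1,\Delta_2$ exchanging roles with $\Delta_4,\Delta_3$. The triples $(\delta_1,\delta_3,f_*\delta_3)$ and $(e^*\delta_2,\delta_2,\delta_4)$ are exact, so Lemma~\ref{lem:defects}(1) gives
\begin{equation}\label{eq:oct}
[\D_\cX(\delta_1)]+[\D_\cX(\delta_2)]=[\D_\cX(\delta_3)]+[\D_\cX(\delta_4)].
\end{equation}
Conversely, this relation implies additivity on exact triples.

\begin{lem}\label{lem:oct}
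Let $\omega$ be a function from $\fs$-triangles to an abelian group. Suppose that it is invariant under isomorphism, vanishes on split triangles, and satisfies
\[
\omega(\Delta_1)+\omega(\Delta_2)=\omega(\Delta_3)+\omega(\Delta_4)
\]
for each octahedron. Then $\omega$ is a function of the extension alone, and is additive on exact triples.
\end{lem}

\begin{proof}
Two realisations of an extension are isomorphic, which proves the first claim. The hypotheses are self-dual, so it suffices to treat an exact triple $(c^*\delta,\delta,a_*\delta)$ of the first kind. Let $A\xto{x}B\to C$ realise $\delta$, and let $A\xto{a}B'\xto{y'}C'$ realise $c^*\delta$. By (E3), $a_*\delta$ is realised by $B'\xto{g}C'\oplus B\to C$, where $g=\binom{-y'}{b}$ and $ba=x$.

Form an octahedron on $a$ and $g$. Its fourth extension is $y'_*a_*\delta=0$. Hence
\[
\omega(c^*\delta)+\omega(a_*\delta)=\omega(\Delta),
\]
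where $\Delta$ has inflation $ga=\binom{0}{x}$. Next form an octahedron on $x$ and the split inflation $B\to C'\oplus B$. Its second and fourth extensions are zero, so $\omega(\delta)=\omega(\Delta')$, where $\Delta'$ also has inflation $\binom{0}{x}$. Two $\fs$-triangles with the same inflation are isomorphic, by (ET3) and \cite[Cor.~3.6]{NP}. The lemma follows.
\end{proof}

We now define $K_1$, following \cite{Del,Bre,MTW}. A \emph{Picard groupoid} is a symmetric monoidal groupoid in which every object is $\otimes$-invertible. We may assume that $\cC$ is small.

\begin{defn}
Let $\cV(\cC,\BE)$ be the Picard groupoid with the following presentation. Its objects are the formal expressions built from $\mathbf{1}$ and symbols $[A]$, for $A\in\cC$, using $\otimes$ and $(-)^{-1}$. Its morphisms are generated under composition, inversion and $\otimes$ by:
\begin{itemize}
\item the structural isomorphisms of a Picard groupoid;
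\item a symbol $[f]\colon[A]\to[A']$ for each isomorphism $f\colon A\to A'$;
\item a symbol $[\Delta]\colon[B]\to[A]\otimes[C]$ for each $\fs$-triangle $\Delta\colon A\to B\to C$.
\end{itemize}
The relations are the axioms of a Picard groupoid and the following.
\begin{itemize}
\item[(V1)] The symbol $[f]$ is functorial, and $[\Delta]$ is natural for isomorphisms of $\fs$-triangles.
\item[(V2)] For each octahedron, $([\Delta_1]\otimes1)[\Delta_2]=(1\otimes[\Delta_4])[\Delta_3]$, up to the associator.
\item[(V3)] The symbols of the two standard split triangles with middle term $A\oplus C$ differ by the symmetry.
\end{itemize}
We put $K_1(\cC,\BE)=\operatorname{Aut}_{\cV(\cC,\BE)}(\mathbf{1})$.
\end{defn}

For an exact or triangulated category, $\cV(\cC,\BE)$ is the target of the universal determinant functor. So $K_1(\cC,\BE)$ is Quillen's $K_1$ in the first case \cite[Sec.~4]{Del}, and Breuning's $K_1$ in the second \cite[Sec.~4.3]{Bre}.

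\subsection{The five-term sequence}
The use of pairs of triangles with the same objects in the next proof goes back to Nenashev \cite{Nen}.

\begin{thm}[=Theorem~\ref{E}]\label{thm:five}
There is an exact sequence
\[
K_1(\cC,\EX)\to K_1(\cC,\BE)\xto{\partial}K_0(\cA_\cX)\xto{\theta_\cX}K_0(\cC,\EX)\to K_0(\cC,\BE)\to0 .
\]
\end{thm}

\begin{proof}
Put $\cV=\cV(\cC,\BE)$ and $\cV_\cX=\cV(\cC,\EX)$. The canonical functor $\iota\colon\cV_\cX\to\cV$ is the identity on objects, and it induces the first map.

\emph{Step 1: the map $\partial$.} Assign $[\D_\cX(\delta)]$ to the symbol $[\Delta]$ of a triangle realising $\delta$, and assign $0$ to the other generating morphisms. This respects (V1) and (V3), and it respects (V2) by \eqref{eq:oct}. So it extends to a function $\partial$ from the morphisms of $\cV$ to $K_0(\cA_\cX)$ which is additive for composition and for $\otimes$. It vanishes on the image of $\iota$. The map in the theorem is its restriction to $\operatorname{Aut}(\mathbf{1})$.

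\emph{Step 2: exactness at $K_0(\cA_\cX)$.} Extend the index additively to the objects of $\cV$. For $\varphi\colon x\to y$ we have
\[
\theta_\cX\partial\varphi=\ind(y)-\ind(x),
\]
since this holds for the generators. Hence $\theta_\cX\partial$ vanishes on $K_1(\cC,\BE)$.

Conversely, let $z\in\Ker\theta_\cX$. Theorem~\ref{thm:additivity} gives $\fs$-triangles $\Delta,\Delta'$ with the same objects $A,B,C$ such that the automorphism $\varphi=[\Delta']^{-1}[\Delta]$ of $[B]$ has $\partial\varphi=z$. Conjugate $\varphi\otimes1_{[B]^{-1}}$ by the structural isomorphism $[B]\otimes[B]^{-1}\cong\mathbf{1}$. The result is an element of $K_1(\cC,\BE)$ with image $z$.

\emph{Step 3: exactness at $K_1(\cC,\BE)$.} Let $\Gamma$ be the group of components of the homotopy fibre of $\iota$; compare the relative $K_0$ of \cite[Ch.~VII, Sec.~5]{Bas}. Its elements are the classes of morphisms $x\to\mathbf{1}$ in $\cV$, modulo precomposition with morphisms in the image of $\iota$. Addition is induced by $\otimes$.

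For $\varphi\colon x\to y$ in $\cV$, let $\langle\varphi\rangle\in\Gamma$ be the class of
\[
x\otimes y^{-1}\xto{\varphi\otimes1}y\otimes y^{-1}\cong\mathbf{1}.
\]
As for any such homotopy fibre, $\langle-\rangle$ vanishes on the image of $\iota$ and is additive for $\otimes$ and for composition. By the definition of $\Gamma$, an automorphism $\varphi$ of $\mathbf{1}$ with $\langle\varphi\rangle=0$ comes from $K_1(\cC,\EX)$.

Put $\omega(\Delta)=\langle[\Delta]\rangle$. This vanishes on $\fs_\cX$-triangles, in particular on split ones. By (V1) it is invariant under isomorphism, and by (V2) it satisfies the octahedral relation. Lemma~\ref{lem:oct} and Proposition~\ref{prop:universal} therefore give a homomorphism $\sigma\colon K_0(\cA_\cX)\to\Gamma$ with $\sigma\partial[\Delta]=\langle[\Delta]\rangle$.

The functions $\sigma\partial$ and $\langle-\rangle$ agree on the generators, hence on all morphisms of $\cV$. So if $\varphi\in K_1(\cC,\BE)$ has $\partial\varphi=0$, then $\langle\varphi\rangle=0$, and $\varphi$ comes from $K_1(\cC,\EX)$. The reverse inclusion was noted in Step~1.

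Exactness at the last two terms is part of Theorem~\ref{thm:additivity}.
\end{proof}

In the setting of \cite[Thm.~F]{FJS1}, this identifies the kernel of $\theta_\cX\colon K_0(\rmod\cX)\to K_0(\cC,\EX)$ with the quotient of Breuning's $K_1(\cC)$ by the image of $K_1(\cC,\EX)$.

A long exact localisation sequence would have $K_1(\cA_\cX)$ as its next term. The last example shows that no such continuation exists in general. Compare \cite{MTW} for the way in which automorphisms of triangles kill classes in $K_1$.

\begin{example}\label{ex:Z4}
Let $R=\BZ/4$, and let $\cC$ be the category of finitely generated free $R$-modules. By \cite[Thm.~1]{MSS}, it has a triangulated structure with $\Sigma$ the identity in which
\[
\Delta\colon\quad R\xto{2}R\xto{2}R\xto{2}R
\]
is a triangle. Take $\cX=\cC$. Then $\EX$ is the split structure, so $K_1(\cC,\EX)=K_1(R)=\{\pm1\}$.

The triple $(-1,1,1)$ is an automorphism of $\Delta$, so (V1) forces $[-1]$ to be the identity in $\cV(\cC,\BE)$. Thus $K_1(\cC,\EX)\to K_1(\cC,\BE)$ has a kernel of order $2$. However, $\cA_\cX\simeq\rmod R$, and $K_1(\rmod R)=K_1(\mathbb{F}_2)=0$ by d\'evissage.
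\end{example}

\end{document}
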